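\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Good representations and linearly reductive stabilizers]
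{Good representations and linearly reductive stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper shows that in positive characteristic every linear algebraic
group acts on an affine space with linearly reductive stabilizers. The
starting point is an example of Edidin and Graham \cite{EG}. They proved
that a connected group in characteristic $0$ is solvable if it acts with
finite stabilizers on the complement of finitely many invariant subspaces
in some representation. They found that this fails for $\SL_2$ in
characteristic $p$, where the middle coefficient of a binary form of degree
$2p-2$ is an invariant, and they left open the case of $\SL_n$. We will see
that their example comes from a construction which exists for every group,
and which removes all higher cohomology from quotient stacks.

Recall that a group scheme is \emph{linearly reductive} if the functor of
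invariants is exact. In characteristic $p$ the only smooth connected groups
with this property are tori. Our main result is as follows.

\begin{theorem}\label{A}
Let $G$ be an affine group scheme of finite type over a field $k$ of
characteristic $p>0$. There is a representation $V$ of $G$, with a nonzero
invariant linear form $\tau$, such that the affine space $A=\tau^{-1}(1)$
has the following properties.

$(1)$ For any field $K\supset k$, a closed subgroup scheme $H\subset G_K$
fixes a $K$-point of $A$ if and only if $H$ is linearly reductive.

$(2)$ If $G$ is reductive, then $H^i(G,N)=0$ for all $i>0$ and all
$G$-equivariant $k[A]$-modules $N$. In particular, the polynomial ring
$k[A]$ is an injective $G$-module.
\end{theorem}

For $G\subset\GL_n$, we take $A$ to be the space of endomorphisms of trace
$1$ of the first Steinberg module of $\GL_n$. Any one class in $H^1$ dies on
the torsor it defines. The content of (2) is that a single torsor of finite
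rank kills every class, in every positive degree and with any coefficients.

Jouanolou \cite{Jou} showed that a quasi-projective scheme carries a torsor
under a vector bundle whose total space is affine. Theorem \ref{A} extends
this to stacks, with no tameness assumption on the stabilizers. A noetherian
stack has the \emph{resolution property} if every coherent sheaf is a
quotient of a vector bundle.

\begin{theorem}\label{B}
Let $\cX$ be a noetherian algebraic stack with affine stabilizers and the
resolution property, on which all but finitely many primes are invertible.
Then there is a torsor $\cY\to\cX$ under a vector bundle such that

$(1)$ $\cY=[\Spec C/\GL_n]$ for some ring $C$, and $H^i(\cY,\mathcal F)=0$
for all $i>0$ and all quasi-coherent $\mathcal F$;

$(2)$ every point of $\cY$ of positive characteristic has linearly
reductive stabilizer.
\end{theorem}

This applies to $[X/G]$ for any linear algebraic group $G$ over any field
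and any quasi-projective $X$ with a linearized ample line bundle. In the
language of \cite{AHR}, the stack $\cY$ is linearly fundamental; in
particular it has an affine good moduli space \cite{Alper}. Such stacks are
the local models in the theories of Hoyois \cite{Hoy} and Khan--Ravi
\cite{KR}, both of which assume linear reductivity. Hoyois's equivariant
form of Jouanolou's trick gives Theorem \ref{B} in characteristic $0$. The
new case is that of positive or mixed characteristic, already for
$\cX=B\GL_2$.

Theorem \ref{A} also settles the question of Edidin and Graham. Following
\cite[\S6]{EG}, call a representation \emph{set-theoretically good} if the
stabilizers are finite outside a finite union of proper invariant subspaces.
Call it \emph{set-theoretically freely good} if they are trivial there.

\begin{theorem}\label{C}
Let $G$ be a smooth connected affine group over an algebraically closed
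field of characteristic $p>0$, and let $\Phi$ be the root system of
$G/R_uG$.

$(1)$ If $p$ is odd, $G$ has a set-theoretically good representation if and
only if all components of $\Phi$ have type $A_1$. It has a
set-theoretically freely good one if and only if, in addition, the derived
group of $G/R_uG$ is simply connected.

$(2)$ If $p=2$, $G$ has a set-theoretically good representation if and only
if all components of $\Phi$ have type $A_1$ or $B_2$. In that case it has a
set-theoretically freely good one.
\end{theorem}

Thus $\SL_n$ has no such representation for $n\geq3$, while $\Sp_4$ has one
exactly in characteristic $2$.

The proofs draw on several older ideas. Tensor squares of the Steinberg
modules $\St_r$, for large $r$, are the tool in Haboush's proof of Mumford's
conjecture \cite{Hab}, and Lemma \ref{l.steinberg} is a standard form of that
method. The link between traces of invariant endomorphisms and summands of
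dimension prime to $p$ is familiar from Benson and Carlson \cite{BC}. The
key step here is that an endomorphism of $\St_1$ of trace $1$ produces one
of $\St_r$ for every $r$, polynomially and equivariantly. The examples in
Section \ref{s.examples} show that the hypotheses on the characteristic in
Theorems \ref{A} and \ref{B} cannot be dropped.

\section{Preliminaries}

\textbf{Groups and representations.} A group over a field is an affine group
scheme of finite type. Subgroups and stabilizers are closed subgroup
schemes. A reductive group is smooth, but need not be connected.
Representations have finite rank, while modules may be infinite. If $G$ acts
on a ring $R$, a \emph{$(G,R)$-module} is an $R$-module with a compatible
$G$-module structure. These are the quasi-coherent sheaves on $[\Spec R/G]$,
and their sheaf cohomology is $H^*(G,-)$. Linear reductivity is insensitive
to extension of the ground field.

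\begin{lemma}\label{l.nagata}
Let $H$ be a group over an algebraically closed field $K$ of characteristic
$p$.

$(1)$ If $H$ is not linearly reductive, it contains $\alpha_p$ or $\Z/p$.

$(2)$ If $H$ is linearly reductive and nontrivial, it contains $\mu_\ell$
for some prime $\ell$. If also $\dim H>0$, it contains $\Gm$.
\end{lemma}

\begin{proof}
By Nagata's theorem, $H$ is linearly reductive if and only if $H^0$ is
diagonalizable and $p$ does not divide the order of $H/H^0$. Moreover, $H^0$
is diagonalizable if it contains no $\alpha_p$. See \cite[IV, \S3,
3.6--3.7]{DG} for both facts. The first gives (2). For (1), it remains to
consider an element of $H(K)$ whose image in $H/H^0$ has order $p$. Its
unipotent part is nontrivial, so a power of that part has order $p$.
\end{proof}

\medskip
\textbf{Steinberg modules.} We work with $\GL_n$ over $\F_p$. Let $B$ be the
group of lower triangular matrices, $U$ the group of upper unitriangular
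matrices, and $U_1$ the Frobenius kernel of $U$. For a dominant weight
$\lambda$, write $L(\lambda)$ for the simple module, $\Delta(\lambda)$ for
the Weyl module, and $H^0(\lambda)=\ind_B^{\GL_n}\lambda$. Put
$$
\rho=(n-1,\ldots,1,0),\qquad \St_r=L((p^r-1)\rho),\qquad \St=\St_1 .
$$
The module $M^{(j)}$ is obtained from $M$ by raising matrix coefficients to
the power $p^j$. We use the following facts.

\smallskip
(S1) $\St_r=H^0((p^r-1)\rho)=\Delta((p^r-1)\rho)$, and
$$
\St_r\cong\St\otimes\St^{(1)}\otimes\cdots\otimes\St^{(r-1)}
$$
\cite[II.3.17--3.18]{J}.

\smallskip
(S2) $\St$ is free over the group algebras of $U_1$ and of $U(\F_p)$
\cite[II.10.2]{J}, \cite{Hum}.

\smallskip
(S3) For dominant $\lambda,\mu$ and $i>0$, we have
$R^i\ind_B^{\GL_n}\mu=0$ and $\Ext^i(\Delta(\lambda),H^0(\mu))=0$
\cite[II.4.5, II.4.13]{J}.

\medskip
\textbf{Torsors.} If $\tau\colon\mathcal V\to\cO$ is a surjection of vector
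bundles on a stack, then $\tau^{-1}(1)$ is a torsor under $\ker\tau$. Every
torsor under a vector bundle arises in this way. A fiber product of such
torsors is a torsor under the direct sum of the bundles.

\section{Existence of the affine space}

Let $\GL_n$ act on $\End(\St)$ by conjugation, and set
$$
A=\{\phi\in\End(\St)\mid\tr\phi=1\}.
$$
This is an affine space over $\F_p$. We first determine its stabilizers.

\begin{prop}\label{p.fixed}
Let $K$ be a field of characteristic $p$. A subgroup $H\subset\GL_{n,K}$
fixes a $K$-point of $A$ if and only if it is linearly reductive.
\end{prop}

\begin{proof}
If $H$ is linearly reductive, the surjection
$\tr\colon\End(\St_K)\to K$ remains surjective on invariants.

Conversely, suppose that $H$ fixes $\phi\in A(K)$ but is not linearly
reductive. We may assume that $K$ is algebraically closed. By Lemma
\ref{l.nagata}, $H$ has a subgroup $E$ isomorphic to $\alpha_p$ or $\Z/p$.
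In the first case $E$ is unipotent of height one, so it is conjugate into
$U_1$. In the second case it is conjugate into $U(\F_p)$, by Jordan normal
form. The group algebra of a finite group scheme is free over that of any
subgroup. Hence, by (S2), $M=\St_K$ is free over the group algebra of $E$,
which is $K[t]/(t^p)$ in both cases.

The endomorphism $\phi$ commutes with $t$. For $0\leq j<p$, multiplication
by $t^j$ is an isomorphism $M/tM\to t^jM/t^{j+1}M$ commuting with $\phi$.
Therefore
$$
\tr\phi=p\cdot\tr(\phi\mid M/tM)=0,
$$
which is a contradiction.
\end{proof}

\begin{lemma}\label{l.steinberg}
Let $M$ be a representation of $\GL_n$ over $\F_p$. For $r$ large,
$$
H^i(\GL_n,M\otimes\End(\St_r)^*)=0\qquad\text{for all }i>0.
$$
\end{lemma}

\begin{proof}
The group in question is $\Ext^i(\St_r,M\otimes\St_r)$. By (S1) and the
tensor identity, $M\otimes\St_r$ is induced from the $B$-module
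$M\otimes(p^r-1)\rho$. This $B$-module has a filtration whose quotients are
the characters $\mu+(p^r-1)\rho$, where $\mu$ runs over the weights of $M$.
For large $r$ these characters are all dominant. The first part of (S3) then
shows that $M\otimes\St_r$ has a filtration with quotients
$H^0(\mu+(p^r-1)\rho)$. Since $\St_r$ is a Weyl module, the second part of
(S3) finishes the proof.
\end{proof}

\begin{prop}\label{p.vanish}
If $N$ is a $(\GL_n,\F_p[A])$-module, then $H^i(\GL_n,N)=0$ for all $i>0$.
\end{prop}

\begin{proof}
\emph{Step 1.} For $\phi\in\End(\St)$, let $\phi^{(j)}\in\End(\St^{(j)})$
be the matrix obtained by raising the entries of $\phi$ to the power $p^j$.
The morphism $\phi\mapsto\phi^{(j)}$ is equivariant, and
$\tr\phi^{(j)}=(\tr\phi)^{p^j}$. By (S1) we obtain, for each $r$, an
equivariant morphism
$$
F_r\colon A\to\End(\St_r),\qquad
F_r(\phi)=\phi\otimes\phi^{(1)}\otimes\cdots\otimes\phi^{(r-1)},
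$$
and $\tr F_r(\phi)=1$ identically. Pulling back linear forms gives a map of
$\GL_n$-modules
$$
F_r^*\colon\End(\St_r)^*\to\F_p[A],\qquad F_r^*(\tr)=1.
$$

\smallskip
\emph{Step 2.} Let $x\in H^i(\GL_n,N)$ with $i>0$. Cohomology commutes with
filtered colimits, so $x$ comes from a finite-dimensional $\GL_n$-submodule
$M\subset N$. For every $r$, the inclusion of $M$ in $N$ factors as
$$
M\longrightarrow M\otimes\End(\St_r)^*
\xrightarrow{\ 1\otimes F_r^*\ }M\otimes\F_p[A]\longrightarrow N.
$$
Here the first map is $m\mapsto m\otimes\tr$, and the last is given by the
module structure of $N$. For large $r$ the second term has no higher
cohomology, by Lemma \ref{l.steinberg}. Hence $x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Embed $G$ in $\GL_{n,k}$, and take $V=\End(\St)_k$ and $\tau=\tr$. Part (1)
is Proposition \ref{p.fixed}.

Suppose that $G$ is reductive. Then $\GL_{n,k}/G$ is affine \cite{Ri}.
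Induction from $G$ is therefore exact, and
$H^i(G,N)=H^i(\GL_n,\ind_G^{\GL_n}N)$ \cite[I.4.6, I.5.13]{J}. If $N$ is a
$(G,k[A])$-module, then the induced module is a $(\GL_n,k[A])$-module. Its
Hochschild complex is the same over $k$ as over $\F_p$, so Proposition
\ref{p.vanish} gives the vanishing in (2). In particular,
$$
\Ext^1_G(M,k[A])=H^1(G,M^*\otimes k[A])=0
$$
for every representation $M$. Since $G$-modules are locally finite, $k[A]$
is injective. \qed

\section{Proof of Theorem \ref{B}}

We first lift Proposition \ref{p.vanish} to mixed characteristic. Let $S$ be
a finite set of primes, and let $\Lambda\subset\Q$ be obtained from $\Z$ by
inverting all primes outside $S$. For $p\in S$, let $A_p$ be the space of
endomorphisms of trace $1$ of the Weyl module $\Delta((p-1)\rho)$ over
$\Lambda$. Its fiber over $\F_p$ is the space $A$ of the previous section.
Put $A_S=\prod_{p\in S}A_p$ and $R=\Lambda[A_S]$.

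We need one further result, due to van der Kallen \cite[\S10]{vdK}. It says
that if $\GL_n$ acts on a finitely generated algebra $D$ over a noetherian
ring, then each $H^i(\GL_n,D)$ is a finitely generated module over the ring
of invariants. This is used only in the next proposition, and is not needed
for stacks over a field.

\begin{prop}\label{p.mixed}
If $N$ is a $(\GL_n,R)$-module, then $H^i(\GL_n,N)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Passing to a filtered colimit, we may assume that $N$ is finitely generated
over $R$. If $pN=0$ for some $p\in S$, then Proposition \ref{p.vanish}
applies. By d\'evissage, the assertion holds whenever $N$ is killed by a
positive integer. The $\Z$-torsion submodule of $N$ is of this kind, because
$R$ is noetherian. So we may assume that $N$ is torsion free.

For $p\in S$ we have $H^i(\GL_n,N/pN)=0$, so multiplication by $p$ is
surjective on $H^i(\GL_n,N)$. Hence this group is divisible.

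Now let $D=R\oplus N$, with $N$ an ideal of square zero. The group
$H^i(\GL_n,D)$ is torsion, since $\GL_n$ is linearly reductive over $\Q$. It
is finitely generated over $D^{\GL_n}$, so it is killed by a positive
integer. Its direct summand $H^i(\GL_n,N)$ is divisible, and therefore zero.
\end{proof}

Let $\cX$ be as in Theorem \ref{B}, and choose $S$ so that $\cX$ is a stack
over $\Lambda$. By the theorem of Totaro \cite{To} and Gross
\cite[Theorem A]{Gr}, we have $\cX=[X/\GL_n]$ with $X$ a quasi-affine
scheme.

\medskip
\emph{Step 1.} We make $X$ affine by Jouanolou's construction (cf.\
\cite{Jou,Hoy}). The scheme $X$ is an invariant quasi-compact open subset of
$\overline X=\Spec\Gamma(X,\cO)$. Let $I$ be the radical ideal of its
complement. It is invariant because $\GL_n$ is smooth. Choose
$f_1,\ldots,f_m\in I$ with no common zero on $X$.

These elements lie in a $\GL_n$-submodule of $I$ which is finitely generated
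over $\Lambda$. That submodule is a quotient of a representation $E$ which
is free over $\Lambda$ \cite[\S\S1.5, 2.2]{Se}. The resulting equivariant
map $e\colon E\otimes\cO_{\overline X}\to\cO_{\overline X}$ is surjective
exactly over $X$. Hence
$$
J=e^{-1}(1)\subset\overline X\times_\Lambda E
$$
is an affine scheme, and it is an equivariant torsor over $X$ under
$\ker e$.

\medskip
\emph{Step 2.} Put $\Spec C=J\times_\Lambda A_S$ and
$\cY=[\Spec C/\GL_n]$. Then $\cY\to\cX$ is a fiber product of torsors under
vector bundles, so it is itself such a torsor. Every $(\GL_n,C)$-module is a
$(\GL_n,R)$-module, so (1) follows from Proposition \ref{p.mixed}.

If a point of $\cY$ has characteristic $p>0$, then $p\in S$ and its
stabilizer fixes a point of $A_p$. So (2) follows from Proposition
\ref{p.fixed}. \qed

\section{Characterization of groups with set-theoretically good
representations}

In this section $k$ is algebraically closed of characteristic $p>0$. The
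first result holds for any group $G\subset\GL_{n,k}$. It says which
stabilizers can be avoided by removing invariant subspaces.

\begin{prop}\label{p.avoid}
$(1)$ Let $L_1,\ldots,L_m$ be simple $G$-modules, and let
$$
\Omega=\{(\phi,v_1,\ldots,v_m)\in\End(\St)_k\oplus L_1\oplus\cdots\oplus L_m
\mid\tr\phi\neq0,\ \text{all }v_i\neq0\}.
$$
A subgroup $H\subset G$ fixes a point of $\Omega$ if and only if it is
linearly reductive and $L_i^H\neq0$ for all $i$.

$(2)$ Let $\Omega$ be the complement of finitely many proper invariant
subspaces in any representation $V$ of $G$. Then there are simple modules
$L_1,\ldots,L_m$ such that every linearly reductive subgroup $H$ with all
$L_i^H\neq0$ fixes a point of $\Omega$.
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{p.fixed} by rescaling $\phi$.

For (2), let $V_1,\ldots,V_m$ be the subspaces removed, and let $L_i$ be a
simple quotient of $V/V_i$. If $H$ is as stated, then $V^H\to L_i^H$ is
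surjective and nonzero, so $V^H\not\subset V_i$. Since $k$ is infinite,
$V^H$ meets $\Omega$.
\end{proof}

From now on $G$ is smooth and connected. Fix a maximal torus $T$, with
character group $P$. The torus $T$ maps isomorphically to a maximal torus of
$\overline G=G/R_uG$, so $\Phi\subset P$. The simple $G$-modules are the
modules $L(\lambda)$ of $\overline G$.

A subgroup of $T$ isomorphic to $\Gm$ or $\mu_\ell$ is given by a surjection
$y$ from $P$ to $\Z$ or $\Z/\ell$. Say that a module \emph{excludes} $y$ if
$y(\chi)\neq0$ for all its weights $\chi$. This means that the corresponding
subgroup has no nonzero invariants in the module.

\begin{lemma}\label{l.exclude}
The group $G$ has a set-theoretically good representation if and only if
there is a finite set of simple modules such that every surjection $P\to\Z$
is excluded by one of them. The same holds for set-theoretically freely good
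representations, with surjections $P\to\Z/\ell$ for all primes $\ell$.
\end{lemma}

\begin{proof}
Necessity follows from Proposition \ref{p.avoid}(2).

For sufficiency, take $\Omega$ as in Proposition \ref{p.avoid}(1), and let
$H$ be a stabilizer. If $H$ is infinite it contains $\Gm$, and if it is
nontrivial it contains some $\mu_\ell$, by Lemma \ref{l.nagata}. Any such
subgroup is conjugate into $T$. For $\Gm$, and for $\mu_\ell$ with
$\ell\neq p$, this is standard. The Lie algebra of $\mu_p$ is spanned by a
semisimple element, which is tangent to a torus \cite[11.8]{Borel}, and a
subgroup of height one is determined by its Lie algebra.

We would thus obtain a surjection $y$ which is excluded by none of the
$L_i$, contrary to the hypothesis.
\end{proof}

The obstruction in higher rank is the following.

\begin{lemma}\label{l.zero}
Let $G=\SL_3$, or let $G=\Sp_4$ with $p$ odd. Let $\beta$ be a root, assumed
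long in the second case. Then every simple $G$-module has a weight $\chi$
with $\langle\chi,\beta^\vee\rangle=0$.
\end{lemma}

\begin{proof}
The property passes to Frobenius twists and tensor products. By Steinberg's
tensor product theorem \cite[II.3.17]{J}, it suffices to treat $L(\lambda)$
with $\lambda$ restricted. By Weyl symmetry we may replace $\beta$ by any
root of the same length. We will use the following observation.

\smallskip
$(*)$ Let $\mu$ be a weight of $L(\lambda)$ and $\gamma$ a root. Suppose
that no $\mu+j\gamma$ with $j>0$ is a weight, and that
$m=\langle\mu,\gamma^\vee\rangle<p$. Then $\mu-j\gamma$ is a weight for
$0\leq j\leq m$. In particular, if $m$ is even, some weight is orthogonal to
$\gamma^\vee$.

\smallskip
Indeed, under the copy of $\SL_2$ attached to $\gamma$, a vector of weight
$\mu$ generates a nonzero quotient of the Weyl module $\Delta(m)$. That Weyl
module is simple for $m<p$.

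Take simple roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle=-1$.
Put $a=\langle\lambda,\alpha^\vee\rangle$ and
$b=\langle\lambda,\beta^\vee\rangle$, so that $0\leq a,b<p$. If $b$ is even,
apply $(*)$ to $\lambda$ and $\beta$. If $G=\SL_3$ and $a$ is even, apply it
to $\lambda$ and $\alpha$. Three cases remain, and in all of them $b$ is
odd.

\smallskip
\textbf{Case I.} $p=2$. Then $G=\SL_3$ and $a=b=1$. So $L(\lambda)$ is the
adjoint representation, which is simple for $p=2$, and $0$ is a weight.

\smallskip
\textbf{Case II.} $p$ is odd and $a>0$. By $(*)$, $\mu=\lambda-\alpha$ is a
weight. No $\mu+j\beta$ with $j>0$ is a weight, and
$\langle\mu,\beta^\vee\rangle=b+1$ is even and less than $p$. Now apply
$(*)$ again.

\smallskip
\textbf{Case III.} $G=\Sp_4$ and $a=0$. By $(*)$, $\lambda-\beta$ is a
weight. No $\lambda-\beta+j\alpha$ with $j>0$ is a weight, and
$\langle\lambda-\beta,\alpha^\vee\rangle=2<p$. Hence
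$\mu=\lambda-\beta-\alpha$ is a weight.

The character $\mu+\beta=\lambda-\alpha$ is not a weight, because its
reflection in $\alpha$ is $\lambda+\alpha$. For $j\geq2$, the character
$\mu+j\beta$ does not lie below $\lambda$. Finally,
$\langle\mu,\beta^\vee\rangle=b-1$ is even and less than $p$, so $(*)$
applies once more.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
\emph{Step 1. The condition on $\Phi$ is necessary.} An irreducible root
system of rank at least $3$ contains a closed subsystem of type $A_2$, and
so does $G_2$. So if the condition fails, $\Phi$ contains a closed subsystem
of type $A_2$, or else $p$ is odd and $\Phi$ has a component of type $B_2$.

We obtain a homomorphism with finite kernel to $\overline G$ from one of the
groups in Lemma \ref{l.zero}, taking coroots to coroots. Restrict a simple
$\overline G$-module along it, and apply that lemma to a composition factor.
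We find a coroot $\beta^\vee$ which vanishes on some weight of every simple
$G$-module. By Lemma \ref{l.exclude}, $G$ has no set-theoretically good
representation.

\medskip
\emph{Step 2. The condition on $\Phi$ is sufficient.} Choose finitely many
dominant weights $\lambda_i$ which generate $P/\Z\Phi$. All weights of
$L(\lambda_i)$ are congruent modulo $\Z\Phi$. So a surjection $y$ which
vanishes on $\Phi$ is excluded by some $L(\lambda_i)$. It remains to exclude
those $y$ which are nonzero on some component of $\Phi$.

Let $p$ be odd, and let $\{\pm\alpha\}$ be a component. By the tensor
product theorem, $L(\frac{p+1}2\alpha)$ has weights
$\pm\frac{p+1}2\alpha$ and $\pm\frac{p-1}2\alpha$. It excludes every
$y\colon P\to\Z$ with $y(\alpha)\neq0$. So $G$ has a set-theoretically good
representation.

Let $p=2$, and allow $y$ to take values in $\Z$ or in any $\Z/\ell$. For a
component $\{\pm\alpha\}$, the module $L(\alpha)$ has weights $\pm\alpha$,
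and it excludes $y$ if $y(\alpha)\neq0$.

For a component of type $B_2$, write the short roots as
$\pm\sigma_1,\pm\sigma_2$, so that the long roots are
$\pm\sigma_1\pm\sigma_2$. In characteristic $2$ there are simple modules of
dimension $4$ whose weights are the short roots and the long roots,
respectively. For $\Sp_4$, the first is the nontrivial composition factor of
the exterior square of the standard representation. The second is the
Frobenius twist of the standard representation.

If both $y(\sigma_i)$ are nonzero, the first module excludes $y$. If exactly
one is nonzero, the second does. This proves part (2) of the theorem.

\medskip
\emph{Step 3. Trivial stabilizers for odd $p$.} We may now assume that the
positive roots $\alpha_1,\ldots,\alpha_m$ are mutually orthogonal. Consider
$$
c\colon P\to\Z^m,\qquad c(\chi)=(\langle\chi,\alpha_i^\vee\rangle)_i .
$$
The derived group of $\overline G$ is simply connected exactly when $c$ is
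surjective. The kernel $P_0$ of $c$ is the group of characters of $G$.

Suppose that $c$ is surjective, and choose $\omega_i\in P$ mapping to the
standard basis. Let $y\colon P\to\Z/\ell$ be a surjection. If $y$ is nonzero
on $P_0$, it is excluded by a character in a fixed basis of $P_0$. Otherwise
$y(\omega_i)\neq0$ for some $i$. The weights of $L(\omega_i)$ are $\omega_i$
and $\omega_i-\alpha_i$, and their sum lies in $P_0$. So $L(\omega_i)$
excludes $y$. By Lemma \ref{l.exclude}, $G$ has a set-theoretically freely
good representation.

Suppose that $c$ is not surjective. Its image contains $2\Z^m$. Hence there
is a nonempty set $I$ of indices such that
$\eta=\frac12\sum_{i\in I}\alpha_i^\vee$ is integral on $P$. Let $y$ be the
reduction of $\eta$ modulo $2$. Then $y(\alpha_i)=1$ for $i\in I$. We claim
that no $L(\lambda)$ excludes $y$.

If $\langle\lambda,\alpha_i^\vee\rangle=0$ for all $i\in I$, then
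$y(\lambda)=0$. Otherwise, for some $i\in I$ and some $j$, the $j$-th
$p$-adic digit of $\langle\lambda,\alpha_i^\vee\rangle$ is nonzero. By the
tensor product theorem, $\lambda-p^j\alpha_i$ is then a weight of
$L(\lambda)$. Since $p$ is odd, $y$ vanishes on this weight or on $\lambda$.
This proves the claim, and Lemma \ref{l.exclude} completes the proof. \qed

\section{Examples and complements}\label{s.examples}

\begin{example}
For $\SL_2$, the module $\St$ is the self-dual space of binary forms of
degree $p-1$. Multiplication maps $\St\otimes\St$ onto the forms of degree
$2p-2$. Up to a scalar there is only one invariant linear form on
$\St\otimes\St$, so $\tr$ is proportional to the coefficient of
$x^{p-1}y^{p-1}$ in the product. The hyperplane used in
\cite[Example 6.1]{EG} is therefore the image of $\ker\tr$.

For $p=2$ the passage to this quotient creates fixed points for $\Z/2$. That
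is why the stabilizers in that example are not trivial in characteristic
$2$. The representation $\End(\St)\oplus k^2$ is set-theoretically freely
good for every $p$.
\end{example}

\begin{example}
The representation $\End(\St)\oplus k^2\oplus\det$ of $\GL_2$ is
set-theoretically freely good in every positive characteristic. Indeed, the
stabilizer of a point of $\Omega$ is a linearly reductive subgroup of
$\mathbb G_a$, and so is trivial. Thus the remark on $\GL_n$ at the end of
\cite[Example 6.2]{EG} requires $n\geq3$ in positive characteristic.

By Theorem \ref{C}, $\PGL_2$ always has a set-theoretically good
representation, and it has a set-theoretically freely good one exactly when
$p=2$. For a reductive group with nonempty root system, none of these
actions is proper \cite[Theorem 1.1, Corollary 4.1]{EG}.
\end{example}

\begin{example}
Theorem \ref{A} is false in characteristic $0$, since $\GL_2$ then has a
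fixed point on $\tau^{-1}(1)$ for every $V$ and $\tau$.

Similarly, Theorem \ref{B} is false for $B\GL_2$ over $\Z$. A torsor $\cY$
under a vector bundle is given by an extension $0\to W\to V\to\Z\to0$ of
representations. This extension splits over $\Q$, and hence modulo $p$ for
all large $p$. For such $p$, the stack $B\GL_{2,\F_p}$ is a closed substack
of $\cY$. So $\cY$ has nonzero higher cohomology.
\end{example}

Jouanolou introduced his torsors in order to reduce the $K$-theory of
schemes to that of projective modules. The same reduction is now available
equivariantly, for every group.

\begin{cor}
Let $G$ be a group over any field, and let $X$ be a smooth quasi-projective
$G$-scheme with a linearized ample line bundle. There is an equivariant
torsor $Y\to X$ under a vector bundle such that $K^G_*(X)\cong K^G_*(Y)$ and
every short exact sequence of equivariant vector bundles on $Y$ splits.
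\end{cor}

\begin{proof}
The stack $[X/G]$ has the resolution property \cite{Th2}, so Theorem \ref{B}
provides $\cY=[Y/G]$. The isomorphism is Thomason's homotopy invariance
\cite[Theorems 4.1 and 5.7]{Th1}. Extensions of vector bundles on $\cY$ are
classified by groups $H^1(\cY,\mathcal E^*\otimes\mathcal F)$, which vanish.
\end{proof}

In characteristic $p$, the vanishing of all higher cohomology is governed by
a single class.

\begin{cor}
Let $G$ be reductive over a field $k$ of characteristic $p$, with $V$,
$\tau$ and $A$ as in Theorem \ref{A}. Let
$\epsilon\in H^1(G,\ker\tau)$ be the class of $A$. For a $G$-algebra $C$,
the following are equivalent.

$(1)$ The image of $\epsilon$ in $H^1(G,C\otimes\ker\tau)$ is zero.

$(2)$ There is an equivariant morphism $\Spec C\to A$.

$(3)$ $H^i(G,N)=0$ for all $i>0$ and all $(G,C)$-modules $N$.
\end{cor}

\begin{proof}
Conditions (1) and (2) both say that $C\otimes V$ contains an invariant
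element mapping to $1\in C$. Theorem \ref{A} shows that (2) implies (3), and
(3) contains (1).
\end{proof}

Finally, for quotient stacks the resolution property in Theorem \ref{B} is
necessary as well as sufficient.

\begin{prop}
Let $\cX=[X/\GL_n]$, where $X$ is a noetherian algebraic space. Suppose that
$\pi\colon\cY\to\cX$ is a torsor under a vector bundle, and that
quasi-coherent sheaves on $\cY$ have no higher cohomology. Then $\cX$ has
the resolution property.
\end{prop}

\begin{proof}
Write $\cY=[Y/\GL_n]$. The morphism $Y\to\cY$ is affine, so $Y$ is an affine
scheme by Serre's criterion. Let $\mathcal V\to\cO$ define the torsor. Then
$\pi_*\cO=\varinjlim_d\Sym^d\mathcal V^*$.

Let $\mathcal F$ be coherent on $\cX$. Its pullback to $Y$ is generated by
finitely many sections. For some $d$, these all come from
$\Gamma(X,\mathcal F\otimes\Sym^d\mathcal V^*)$. By \cite{Se}, they lie in
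the image of an equivariant map from a representation $E$ which is free over
$\Z$.

We obtain a map $E\otimes(\Sym^d\mathcal V^*)^*\to\mathcal F$ on $\cX$.
Evaluation at the tautological section of $\mathcal V$ over $Y$ shows that
the image of its pullback contains the chosen generators. Since $Y\to\cX$ is
faithfully flat, the map is surjective.
\end{proof}

\end{document}
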